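\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ima}{Im}

\begin{document}
\title[Multipliers and exact systems of reproducing kernels]
{Multipliers and exact systems of reproducing kernels in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

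\begin{abstract}
We study complete and minimal systems of reproducing kernels in the model space $K_\theta$ of an arbitrary inner function. The closed spans of their biorthogonal systems are shown to be exactly the nearly invariant subspaces with no nonconstant multipliers into $K_\theta$. This gives a criterion for the completeness of all biorthogonal systems, which we make explicit for two large classes of inner functions. We also find all inner functions for which every complete and minimal system of kernels is hereditarily complete. The main tool is a description of the Toeplitz order: completeness of kernels in $K_\theta$ always implies their completeness in $K_u$ if and only if some nonzero function multiplies $K_u$ into $K_\theta$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\theta$ be a nonconstant inner function in the unit disc $\DD$, and let $K_\theta=H^2\ominus\theta H^2$ be its model space. The boundary spectrum $\sigma(\theta)$ is the set of points of $\TT$ across which $\theta$ has no analytic continuation. At every point $\lambda$ of $\Omega_\theta=\overline{\DD}\setminus\sigma(\theta)$ the space has the reproducing kernel
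$$
k_\lambda(z)=k^\theta_\lambda(z)=\frac{1-\overline{\theta(\lambda)}\theta(z)}{1-\bar\lambda z}.
$$

A system $\{k_\lambda\}_{\lambda\in\Lambda}$, $\Lambda\subset\Omega_\theta$, is {\it exact} if it is complete and minimal. It then has a unique biorthogonal system $\{g_\lambda\}$, and each $f\in K_\theta$ has a formal series $\sum(f,g_\lambda)k_\lambda$. Two properties govern the recovery of $f$ from this series:
\begin{itemize}
\item $f$ is always determined by its coefficients if and only if $\{g_\lambda\}$ is complete;
\item $f$ always lies in the closed span of the terms of its series if and only if the system is {\it hereditarily complete}, that is, $\{k_\lambda\}_{\lambda\in\Lambda_1}\cup\{g_\lambda\}_{\lambda\in\Lambda_2}$ is complete for every partition $\Lambda=\Lambda_1\cup\Lambda_2$.
\end{itemize}

Young \cite{Yo} proved that every exact system of exponentials on an interval has the first property. We say that $K_\theta$ has the {\it Young property} if every exact system of its kernels has a complete biorthogonal system.

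Baranov, Hartmann and Kellay \cite{BHK} constructed, near an Ahern--Clark point, a complete uniformly minimal system of kernels with no Riesz subsequence. A subsequence of these normalized kernels has a nonzero weak limit, which is orthogonal to every $g_\lambda$. So the Young property fails in their example, and one would like to know what causes such a failure in general.
\medskip

\noindent{\bf Problem 1.} {\it For which inner functions $\theta$ does $K_\theta$ have the Young property?}
\medskip

The question goes back to Nikolski. Positive results were obtained by Fricain \cite{Fr}. The main work is that of Baranov and Belov \cite{BB} on de Branges spaces, which correspond to a one-point spectrum. They proved that the property fails if the spectrum is an Ahern--Clark point, and that it holds if the Clark measure on the line is infinite and its masses decay at most polynomially. They extend the positive result to finite spectra, and note that their method does not seem to apply to general model spaces.

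\begin{deft}
A nonzero closed subspace $\cM\subset K_\theta$ is {\it nearly invariant} if $f/z\in\cM$ whenever $f\in\cM$ and $f(0)=0$. A {\it multiplier} from $\cM$ to a space $\cN$ is a function $T$, meromorphic in $\DD$, with $T\cM\subset\cN$.
\end{deft}

Our first result holds for every inner function.

\begin{thm}\label{span}
For a closed subspace $\cM\subset K_\theta$ the following are equivalent:
\begin{enumerate}
\item $\cM$ is the closed span of the system biorthogonal to some exact system of reproducing kernels of $K_\theta$;
\item $\cM$ is nearly invariant, and every multiplier from $\cM$ to $K_\theta$ is constant.
\end{enumerate}
Hence $K_\theta$ has the Young property if and only if each of its proper nearly invariant subspaces has a nonconstant multiplier into $K_\theta$.
\end{thm}

The criterion does not mention $\Lambda$, and it can often be decided from the Clark measures of $\theta$ (recalled in Section 2).

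\begin{thm}\label{charge}
If $\mu(\sigma(\theta))>0$ for some Clark measure $\mu$ of $\theta$, then $K_\theta$ does not have the Young property. If $\mu$ is not purely atomic, some exact system of kernels has a biorthogonal system whose closed span has infinite codimension.
\end{thm}

Thus the property fails whenever $\sigma(\theta)$ has positive length or contains an Ahern--Clark point.

The next theorem concerns the upper half-plane $\CC^+$. Let ${\rm Cart}_0$ be the class of entire functions $S$ of zero exponential type with $\int_\RR(1+x^2)^{-1}\log^+|S(x)|\,dx<\infty$.

\begin{thm}\label{gaps}
Let $\Theta$ be a meromorphic inner function in $\CC^+$, and let $\mu=\sum_{n\in\mathbb Z}\mu_n\delta_{t_n}$ be a Clark measure of $\Theta$ with no mass at infinity. Assume that $t_n$ increases from $-\infty$ to $+\infty$ and that $\sup_n(t_{n+1}-t_n)<\infty$. Then $K_\Theta$ fails the Young property if and only if
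$$
\sum_n|S(t_n)|^2\mu_n<\infty\quad\text{for some nonzero } S\in{\rm Cart}_0 .
$$
\end{thm}

No assumption is made on the masses, and $S=1$ gives the Ahern--Clark condition. The ``only if'' part is the argument of \cite{BB}; the converse is the new part.

Theorem \ref{span} rests on a comparison of the completeness problems in two model spaces.

\begin{thm}\label{order}
For nonconstant inner functions $u$ and $\theta$ the following are equivalent:
\begin{enumerate}
\item if $\Lambda\subset\DD$ and $\{k^\theta_\lambda\}_{\lambda\in\Lambda}$ is complete in $K_\theta$, then $\{k^u_\lambda\}_{\lambda\in\Lambda}$ is complete in $K_u$;
\item every inner divisor of a nonzero element of $K_u$ divides a nonzero element of $K_\theta$;
\item there is a nonzero multiplier from $K_u$ to $K_\theta$.
\end{enumerate}
\end{thm}

Relation (2) is the {\it Toeplitz order} of Poltoratski \cite{Po}, who studied it mainly for meromorphic inner functions and related the corresponding equivalence to the equality of de Branges spaces. Multipliers between model spaces were studied by Crofoot \cite{Cr} and by Fricain, Hartmann and Ross \cite{FHR}. To our knowledge the implication $(1)\Rightarrow(3)$ is new.

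We turn to the second property.
\medskip

\noindent{\bf Problem 2.} {\it For which inner functions $\theta$ is every exact system of reproducing kernels in $K_\theta$ hereditarily complete?}
\medskip

Answering another question of Nikolski, Baranov, Belov and Borichev \cite{BBB1} showed that hereditary completeness can fail, even for exponentials. For de Branges spaces Problem 2 is \cite[Problem 4]{BBBY}, and it was solved in \cite{BBB2}. We solve it for all inner functions.

\begin{thm}\label{synth}
Let $\theta$ be an inner function other than a finite Blaschke product, and let $\mu$ be any of its Clark measures. Every exact system of reproducing kernels in $K_\theta$ is hereditarily complete if and only if $\sigma(\theta)$ is finite, $\mu(\sigma(\theta))=0$, and the atoms of $\mu=\sum\mu_n\delta_{t_n}$ satisfy
\begin{equation}\label{lac}
\sum_{j\ne n}\frac{\mu_j}{|t_j-t_n|^2}\le C\,\frac{\mu_n}{\dist(t_n,\sigma(\theta))^2}.
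\end{equation}
\end{thm}

For a one-point spectrum, \eqref{lac} is the lacunarity condition of \cite{BBB2}, and the theorem follows from \cite{BB,BBB2}. The paper \cite{BBB2} also describes the de Branges spaces in which completeness of $\{g_\lambda\}$ implies hereditary completeness, a question we do not treat. Our proof does not use these results.

In Section 6 we answer, in the negative, the question of \cite{BHK} on the existence of complete uniformly minimal systems without Riesz subsequences.

Throughout, $X\lesssim Y$ means $X\le CY$ with a constant independent of the variables involved, and $X\asymp Y$ means that both $X\lesssim Y$ and $Y\lesssim X$ hold. We write $m$ for normalized length on $\TT$, $N^+$ for the Smirnov class, and $Z(f)$ for the zero set of $f$.

\section{Preliminaries}

\subsection{Clark measures}
The facts in this subsection can be found in \cite{CMR}. A function $f\in H^2$ belongs to $K_\theta$ if and only if $\widetilde f:=\bar z\theta\bar f\in H^2$, and then $\widetilde f\in K_\theta$.

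For $\alpha\in\TT$, the Clark measure $\sigma_\alpha$ is the singular measure whose Poisson integral is the real part of $(\alpha+\theta)/(\alpha-\theta)$. When a Clark measure $\mu$ is fixed, we rotate $\theta$ so that $\alpha=1$, and put
$$
\cC a(z)=\int_\TT\frac{a(\xi)\,d\mu(\xi)}{1-\bar\xi z},\qquad Va=(1-\theta)\,\cC a .
$$
The operator $V$ is unitary from $L^2(\mu)$ onto $K_\theta$. The function $Va$ has boundary values $a$ $\mu$-almost everywhere, and $\widetilde{Va}=V(\bar\xi\bar a)$.

The set $\sigma(\theta)$ consists of the non-isolated points of $\supp\mu$, and an isolated atom $t$ has mass $1/|\theta'(t)|$. The Ahern--Clark points are the atoms of the various Clark measures. A point $\zeta$ with $\int|\xi-\zeta|^{-2}d\mu(\xi)<\infty$ is one of them. Finally, $\int\sigma_\alpha(E)\,dm(\alpha)=m(E)$ for Borel sets $E$. This justifies the sentence following Theorem \ref{charge}.

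\subsection{Division and nearly invariant subspaces}
If $f\in K_\theta$ vanishes at $\lambda\in\Omega_\theta$, then $f/(z-\lambda)\in K_\theta$.

Suppose that $\Lambda\subset\Omega_\theta$ is a uniqueness set for $K_\theta$, and that a nonzero $g\in K_\theta$ vanishes on $\Lambda\setminus\{\lambda_0\}$, where $\lambda_0\in\Lambda$. Put $G=(z-\lambda_0)g$. For each zero $\lambda\in\Omega_\theta$ of $G$, the function $G/(z-\lambda)$ lies in $K_\theta$, so it cannot vanish on all of $\Lambda$. Hence the zeros of $G$ in $\Omega_\theta$ are simple and are precisely the points of $\Lambda$. The system $\{k_\lambda\}_{\lambda\in\Lambda}$ is therefore exact, and
$$
g_\lambda=\frac{G}{G'(\lambda)(z-\lambda)} .
$$
We call $G$ the {\it generating function} of the system.

\begin{lem}\label{near}
Let $\Lambda\subset\Omega_\theta$ be a nonempty set of simple zeros of a function $F$, with $F/(z-\lambda)\in K_\theta$ for $\lambda\in\Lambda$. If $F(0)\ne0$ or $0\in\Lambda$, then the closed span of these quotients is nearly invariant.
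\end{lem}

\begin{proof}
The linear span $\cM_0$ consists of the products $Fr$, where $r$ is rational, vanishes at infinity, and has only simple poles, all in $\Lambda$. If $Fr$ vanishes at $0$, then $r/z$ is of the same kind. Choose $f_0\in\cM_0$ with $f_0(0)=1$. The continuous map $f\mapsto(f-f(0)f_0)/z$ preserves $\cM_0$, and so it preserves the closure.
\end{proof}

By the theorem of Hitt \cite{Hi} (see also \cite{Sa}), every nearly invariant subspace of $K_\theta$ has the form $\varphi K_u$. Here $u$ is inner, $u(0)=0$, $\varphi(0)\ne0$, and multiplication by $\varphi$ is isometric on $K_u$. Multipliers between our spaces are bounded operators, by the closed graph theorem.

\subsection{Moduli of functions in a model space}
Call $(g,B)$ an {\it admissible pair} for an inner function $u$ if $g\in H^2$ is outer, $|g|\ge1$, $B$ is a Blaschke product with simple zeros (possibly a constant), and
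$$
\bar zu\bar g=gB\quad\text{on }\TT .
$$
In this case $g$ and $gB$ belong to $K_u$. The next lemma combines Dyakonov's description of moduli in model spaces \cite{Dy} with Frostman's theorem.

\begin{lem}\label{pair}
Let $u$ be a nonconstant inner function, and let $w=\sum_j|f_j|^2\in L^1(m)$ with $f_j\in K_u$. Let $D\subset\DD$ be countable. Then there is an admissible pair $(g,B)$ for $u$ with $|g|^2\asymp1+w$ and $Z(B)\cap D=\emptyset$.
\end{lem}

\begin{proof}
Since $|k_0^u|\asymp1$, we may add $k_0^u$ to the family and assume $w\gtrsim1$. Let $g_0$ be outer with $|g_0|^2=w$. We have $\bar zuw=\sum f_j\widetilde f_j\in H^1$, so $\bar zu\bar g_0=\bar zuw/g_0\in H^2$. This function has modulus $|g_0|$, so it equals $g_0I$ with $I$ inner.

If $I$ is constant, take $g=g_0$ and $B=I$. Otherwise Frostman's theorem gives a point $a$, $|a|<1/2$, which is neither a critical value of $I$ nor in $I(D)$, such that $B=(I-a)/(1-\bar aI)$ is a Blaschke product. For $g=g_0(1-\bar aI)$ we get $\bar zu\bar g=g_0(I-a)=gB$. Finally, multiply $g$ by a large positive constant.
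\end{proof}

For inner $u$ and $\theta$ put
$$
\cK=\cK(u,\theta)=\{\psi\in H^2:\ \theta\bar u\bar\psi\in H^2\}.
$$
This is a closed subspace, and $\psi/z\in\cK$ if $\psi\in\cK$ and $\psi(0)=0$. Note that $\cK(u,u)=\CC$.

\begin{lem}\label{kernel}
{\rm (a)} If $(g,B)$ is admissible for $u$ and $F\in K_\theta$ vanishes on $Z(B)$, then $F=\psi gB$ with $\psi\in\cK$.

{\rm (b)} If $\psi\in\cK$, $f\in K_u$ and $\psi f\in L^2(m)$, then $\psi f\in K_\theta$.
\end{lem}

\begin{proof}
(a) Since $|g|\ge1$, the function $\psi=F/(gB)$ is in $H^2$. Moreover $\bar z\theta\bar F=\theta\bar u\bar\psi\cdot g$, so $\theta\bar u\bar\psi\in H^2$.

(b) Both $\psi f$ and $\bar z\theta\,\overline{\psi f}=\theta\bar u\bar\psi\cdot\bar zu\bar f$ lie in $N^+\cap L^2=H^2$.
\end{proof}

\section{Multipliers and completeness}

By Lemma \ref{kernel}, whether $Z(B)$ is a uniqueness set for $K_\theta$ depends only on the weight $|g|^2$. By Lemma \ref{pair}, the available weights form, up to equivalence, a convex set. This allows a minimax argument.

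\begin{prop}\label{main}
Suppose that there is no nonzero multiplier from $K_u$ to $K_\theta$, and let $D\subset\DD$ be countable. Then there is an admissible pair $(g,B)$ for $u$ such that $Z(B)\cap D=\emptyset$ and $Z(B)$ is a uniqueness set for $K_\theta$.
\end{prop}

\begin{proof}
Assume that no such pair exists. Let $X$ be the set of functions $w=\sum_j|f_j|^2$ with $f_j\in K_u$ and $\sum\|f_j\|^2\le1$. It is closed under countable convex combinations. Put
$$
\Psi(w)=\inf\Big\{\int_\TT|\psi|^2(1+w)\,dm:\ \psi\in\cK,\ \psi(0)=1\Big\}.
$$

Given $w\in X$, take the pair $(g,B)$ from Lemma \ref{pair}. By assumption some nonzero $F\in K_\theta$ vanishes on $Z(B)$. By Lemma \ref{kernel}(a), $F=\psi gB$ with $\psi\in\cK$, and $\int|\psi|^2(1+w)\,dm<\infty$. Dividing $\psi$ by a power of $z$ and by a constant, we see that $\Psi(w)<\infty$.

In fact $\Psi$ is bounded on $X$. Otherwise choose $w_n\in X$ with $\Psi(w_n)>4^n$, and put $w=\sum_{n\ge1}2^{-n}w_n\in X$. Then $\Psi(w)\ge2^{-n}\Psi(w_n)>2^n$ for all $n$, which is impossible.

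So $\Psi<C$ on $X$ for some $C$. The set
$$
Y=\{\psi\in\cK:\ \psi(0)=1,\ \|\psi\|^2\le C\}
$$
is convex and weakly compact. On $Y\times(X\cap L^\infty)$ consider $L(\psi,w)=\int|\psi|^2w\,dm$. It is finite, affine in $w$, and convex and weakly lower semicontinuous in $\psi$. Also $\min_\psi L(\psi,w)\le C$ for each $w$. By the minimax theorem \cite{Fa}, there is a single $\psi\in Y$ with $L(\psi,w)\le C$ for all $w\in X\cap L^\infty$.

Thus $\|\psi f\|^2\le C\|f\|^2$ for all bounded $f\in K_u$. These functions are dense, so Fatou's lemma gives the inequality for all $f\in K_u$. By Lemma \ref{kernel}(b), $\psi$ is a nonzero multiplier, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
A multiplier $\psi$ of $K_u$ into $K_\theta$ lies in $H^2$, since $\psi k^u_0\in H^2$. This gives $(3)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ follows by considering Blaschke products. If (3) fails, the set $Z(B)$ from Proposition \ref{main} is a uniqueness set for $K_\theta$, while $gB\in K_u$ vanishes on it. So (1) fails.
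\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
$(1)\Rightarrow(2)$. Near invariance follows from Lemma \ref{near}, applied to the generating function. Let $T$ be a multiplier. It is analytic near each $\lambda\in\Lambda$, because $T=(Tg_\lambda)/g_\lambda$. Hence $Tg_{\lambda_0}$ vanishes on $\Lambda\setminus\{\lambda_0\}$. By completeness it is a constant multiple of $g_{\lambda_0}$, so $T$ is constant.

$(2)\Rightarrow(1)$. Write $\cM=\varphi K_u$ by Hitt's theorem. The space $K_{zu}$ contains $K_u$ and $zK_u$. If $\psi\ne0$ multiplied $K_{zu}$ into $K_\theta$, then $\psi/\varphi$ and $z\psi/\varphi$ would both multiply $\cM$ into $K_\theta$, and they cannot both be constant.

So Proposition \ref{main} applies to $zu$. It gives an outer $g$ with $|g|\ge1$ and a Blaschke product $B$ with simple zeros such that
$$
u\bar g=gB,
$$
and $\Lambda=Z(B)$ is a uniqueness set for $K_\theta$. We record for later use that $\Lambda$ lies in $\DD$ and can be chosen to avoid any given countable set.

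For $\lambda\in\Lambda$ the function $F_\lambda=gB/(z-\lambda)$ belongs to $K_u$, since $\bar zu\overline{F_\lambda}=g/(1-\bar\lambda z)$. The function $\varphi F_\lambda\in\cM$ is nonzero and vanishes on $\Lambda\setminus\{\lambda\}$. Hence $\{k_\lambda\}_{\lambda\in\Lambda}$ is exact, and $g_\lambda$ is a multiple of $\varphi F_\lambda$.

It remains to show that the $F_\lambda$ span $K_u$. (A lower bound on the generating function plays a similar role in \cite{BY}.) Let $h\in K_u$ be orthogonal to all of them, and put $h_1=\bar zu\bar h\in K_u$. Decompose the integrable function $\bar gh_1$ as $P+\bar Q$, where $P$ is its Cauchy integral, $P,Q\in H^p$ for all $p<1$, and $Q(0)=0$. Then
$$
0=(F_\lambda,h)=\int_\TT\frac{\bar gh_1}{1-\lambda\bar z}\,dm=P(\lambda),\qquad\lambda\in\Lambda .
$$
So $S=P/(gB)\in N^+$. On $\TT$ we have $S=(\bar gh_1-\bar Q)/(u\bar g)$, and therefore
$$
\bar S=zh-uQ/g\in zN^+ .
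$$
Also $|S|\le|P|$ on $\TT$, so $m\{|S|>t\}=o(1/t)$ as $t\to\infty$.

By Aleksandrov's theorem \cite{Al}, a function $F\in N^+$ with this decay satisfies $F(0)=\lim_{t\to\infty}\int_{|F|\le t}F\,dm$. Applying it to $S$ and to $\bar S$ gives $S(0)=0$. Then $S/z$ has the same properties as $S$, and by induction $S=0$. Thus $P=0$, and $\bar h_1=Q/g\in zN^+$. This forces $h_1=0$, so $h=0$.
\end{proof}

\section{Biorthogonal systems and Clark measures}

\begin{proof}[Proof of Theorem \ref{charge}]
For a Borel set $E\subset\TT$ with $0<\mu(E)<\mu(\TT)$, let
$$
\cM_E=\{Va:\ a=0\ \text{ $\mu$-a.e. on } E\}.
$$
This is a proper subspace. It is nearly invariant, because $Va/z=V(\bar\xi a)$ when $Va(0)=0$. By Theorem \ref{span}, it suffices to choose $E$ so that every multiplier $T$ from $\cM_E$ to $K_\theta$ is constant.

We first note two properties of such a $T$. The space $\cM_E$ is invariant under $f\mapsto\widetilde f$. It contains $f_0=(1-\theta)\,\cC\chi_{\TT\setminus E}$, which is outer because both factors have positive real part. The functions $Tf_0$ and $\bar Tf_0=(T\widetilde f_0)^\sim$ lie in $K_\theta$. Hence
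\begin{equation}\label{both}
T\in N^+\quad\text{and}\quad\bar T\in N^+ .
\end{equation}
Next, put
$$
I_0(z)=\int_{\TT\setminus E}\frac{d\mu(\xi)}{|\xi-z|^2},\qquad I_1(z)=\int_E\frac{d\mu(\xi)}{|\xi-z|^2}.
$$
Evaluation at $z\in\DD$ has norm $|1-\theta(z)|I_0(z)^{1/2}$ on $\cM_E$, and norm $|1-\theta(z)|(I_0(z)+I_1(z))^{1/2}$ on $K_\theta$. Since $T$ acts boundedly,
\begin{equation}\label{size}
|T(z)|^2\lesssim1+I_1(z)/I_0(z),\qquad z\in\DD .
\end{equation}

{\it Case 1: $\mu$ is not purely atomic.} Choose a compact set $K$ containing no atoms, with $m(K)=0$ and $\mu(K)>0$. Choose $r_k\downarrow0$ so that
$$
m\{\xi:\dist(\xi,K)\le r_k\}\le4^{-k},\qquad k\ge1 .
$$
For each $k\ge0$, divide $\TT$ into arcs of length at most $r_{k+1}$. Choose $F_k\subset K$ with $\mu(F_k\cap J)=2^{-k-2}\mu(K\cap J)$ for each of these arcs $J$. Put $E=K\setminus\bigcup_kF_k$, so that $\mu(E)\ge\mu(K)/2$.

If $\dist(z,K)\ge r_{k+1}$, then $|\xi-z|$ varies by a factor of at most $2$ on each set $K\cap J$. Integrating over $F_k$ gives $I_0(z)\ge2^{-k-4}I_1(z)$. By \eqref{size}, $|T|^2\lesssim2^k$ almost everywhere on $\{\xi\in\TT:\dist(\xi,K)>r_{k+1}\}$. Therefore
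$$
\int_\TT|T|^2\,dm\lesssim\sum_k2^k4^{-k}<\infty .
$$
By \eqref{both}, $T$ and $\bar T$ lie in $H^2$, so $T$ is constant. The orthogonal complement of $\cM_E$ is isomorphic to $L^2(\mu|_E)$, which is infinite-dimensional.

{\it Case 2: $\mu$ has an atom $\zeta\in\sigma(\theta)$.} Take $E=\{\zeta\}$. By \eqref{size}, $(z-\zeta)T$ is bounded. By \eqref{both}, it is then a polynomial of degree at most one, so $T=c+c'/(z-\zeta)$.

The measure $\mu|_{\TT\setminus E}$ is singular and has $\zeta$ in its support. So there are points $\xi\ne\zeta$, arbitrarily close to $\zeta$, with $I_0(r\xi)\to\infty$ as $r\to1$. By \eqref{size}, $T$ is uniformly bounded at these points. Hence $c'=0$.
\end{proof}

For Theorem \ref{gaps} we use de Branges spaces \cite{dB}. Write $F^*(z)=\overline{F(\bar z)}$ and $\Theta=E^*/E$, where $E=A-iB$ is a Hermite--Biehler function without real zeros. The space $\cH=\cH(E)=EK_\Theta$ consists of entire functions. We may assume that $Z(A)=\{t_n\}$. Then the formula
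\begin{equation}\label{rep}
F(z)=A(z)\sum_n\frac{c_n\mu_n}{z-t_n}
\end{equation}
identifies $c\in L^2(\mu)$ with $F\in\cH$, isometrically up to a constant factor. The reproducing kernel satisfies $\pi K(t,t)=B'(t)A(t)-A'(t)B(t)$ for real $t$.

We need four known facts.
\begin{enumerate}
\item[(A)] (Krein.) An entire function lies in ${\rm Cart}_0$ if and only if it is of bounded type, with nonpositive mean type, in both half-planes.
\item[(B)] (\cite[Theorems 35 and 40]{dB}.) The spaces $\cH(E_1)$, with $E_1$ free of real zeros, that are properly and isometrically contained in $\cH$ form a chain. Either their union is dense, or $\infty$ is an Ahern--Clark point.
\item[(C)] (\cite[Theorem 33]{dB}.) For such a subspace, with a suitable choice of $E_1=A_1-iB_1$, we have $(A,B)=(A_1,B_1)W$. Here $W=(w_{ij})$ is a real entire matrix with $\det W=1$ and $W(0)=I$. The functions $p=-A_1/B_1$ and $q=-w_{21}/w_{11}$ have nonnegative imaginary part in $\CC^+$, and $p$ is not constant.
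\item[(D)] Disjoint intervals $J_k$ form a {\it long} system if $\sum|J_k|^2/(1+\dist(0,J_k)^2)=\infty$. A nonzero function in ${\rm Cart}_0$ cannot have at least $c|J_k|$ zeros in each interval of a long system, for any $c>0$ \cite{BM}. If a separated set $\Gamma\subset\RR$ admits no long system with $\#(\Gamma\cap J_k)=o(|J_k|)$, then every entire function of zero exponential type that is bounded on $\Gamma$ is constant \cite{MP}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{gaps}]
Suppose that the Young property fails. By the proof of Theorem \ref{span}, it fails for some $\Lambda\subset\CC^+$. Let $G$ be the entire generating function. Let $d\in L^2(\mu)$ correspond by \eqref{rep} to a nonzero vector orthogonal to all $G/(z-\lambda)$. Orthogonality means that the sum in
$$
S(z)=\frac{A(z)}{G(z)}\sum_n\frac{G(t_n)\bar d_n}{A'(t_n)(z-t_n)}
$$
vanishes on $\Lambda$. So $S$ is entire, and $S(t_n)=\bar d_n$. The mean type of $G/A$ is zero in both half-planes. Otherwise one of the functions $G(z)(e^{\pm i\varepsilon z}-1)/z$ would lie in $\cH$ and vanish on $\Lambda$. By (A), $S\in{\rm Cart}_0$.

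Conversely, let $S$ be as in the theorem. By Theorem \ref{charge} we may assume that $\infty$ is not an Ahern--Clark point, so the union of the chain in (B) is dense.

{\it Step 1. Some member $\cH_1=\cH(E_1)$ of the chain has $E_1/E$ of mean type zero.} Suppose that all these mean types are negative. Let $F$ lie in a member of the chain, with coefficients $c$ in \eqref{rep}. Then $SF/A$ decays exponentially along the imaginary axis. The entire function
$$
\frac{S(z)F(z)}{A(z)}-\sum_n\frac{S(t_n)c_n\mu_n}{z-t_n}
$$
has zero exponential type by (A), and tends to $0$ along the imaginary axis. Hence it vanishes identically. Multiplying by $z=iy$ and letting $y\to\infty$, we get $\sum S(t_n)c_n\mu_n=0$.

Such sequences $c$ are dense in $L^2(\mu)$, so $S(t_n)=0$ for all $n$. This is impossible for a nonzero function of zero type, because the $t_n$ have bounded gaps.

{\it Step 2. Comparison of the kernels.} In the notation of (C),
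\begin{equation}\label{fact}
A=-B_1w_{11}(p+q).
\end{equation}
By Step 1 and (A), $w_{11}\in{\rm Cart}_0$.

Let $t$ be a zero of $A$ with $\dist(t,Z(w_{11}))\ge1$. Then $B_1(t)\ne0$, since otherwise $A(t)=A_1(t)w_{11}(t)\neq0$. From $\det W=1$ we get $B(t)=B_1(t)/w_{11}(t)$. If $K_1$ denotes the kernel of $\cH_1$, then \eqref{fact} gives
$$
\pi K(t,t)=B_1(t)^2\big(p'(t)+q'(t)\big),\qquad\pi K_1(t,t)=B_1(t)^2p'(t).
$$
The Herglotz representation shows that
$$
p'(t)\ge\ima p(t+i)\gtrsim(1+t^2)^{-1},\qquad q'(t)\le2\ima q(t+i)\lesssim1+t^2 .
$$
Hence
\begin{equation}\label{poly}
K(t,t)\lesssim(1+t^2)^2K_1(t,t).
\end{equation}

{\it Step 3. Every multiplier $T$ from $\cH_1$ to $\cH$ is constant.} The elements of $\cH_1$ have no common zeros, so $T$ is entire. By Step 1 and (A), $T\in{\rm Cart}_0$. Boundedness of the multiplier gives $|T(t)|^2K_1(t,t)\lesssim K(t,t)$.

Choose a separated subsequence of $\{t_n\}$ with bounded gaps. Let $\Gamma$ consist of its points at distance at least $1$ from $Z(w_{11})$. By \eqref{poly}, $T$ grows at most polynomially on $\Gamma$.

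Suppose that $\#(\Gamma\cap J_k)=o(|J_k|)$ for a long system. Intervals of bounded length contribute a finite sum, so we may assume $|J_k|\to\infty$. Then $w_{11}$ has $\gtrsim|J_k|$ zeros in $J_k$ for large $k$, contrary to (D). So the last assertion of (D) applies to $\Gamma$. A transcendental $T$ would have infinitely many zeros, and dividing out finitely many of them would give a nonconstant function of zero type bounded on $\Gamma$. Thus $T$ is a polynomial.

If $\deg T\ge1$, then $\int x^2|F/E|^2dx\lesssim\|F\|^2$ for $F\in\cH_1$. By Montel's theorem the unit ball of $\cH_1$ is then compact, so $\dim\cH_1<\infty$. On the other hand, $p+q$ increases between its poles. By \eqref{fact}, each interval $[t_n,t_{n+1}]$ therefore contains a zero of $B_1w_{11}$. The zeros of $w_{11}$ have density zero, so $B_1$ has infinitely many zeros and $\dim\cH_1=\infty$. This contradiction shows that $T$ is constant.

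After transfer to the disc, $\cH_1/E$ is a proper nearly invariant subspace with only constant multipliers. Theorem \ref{span} completes the proof.
\end{proof}

\section{Hereditary completeness}

We begin with an observation on \eqref{lac}. Let $Z$ be a closed set, and write $\delta_n=\dist(t_n,Z)$. Suppose that the inequality \eqref{lac}, with $Z$ in place of $\sigma(\theta)$, holds at two distinct atoms $t_j$ and $t_n$. Multiplying the two inequalities gives $|t_j-t_n|^2\gtrsim\delta_j\delta_n$. Since $|\delta_j-\delta_n|\le|t_j-t_n|$, it follows that
\begin{equation}\label{sep}
|t_j-t_n|\gtrsim\delta_j+\delta_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{synth}: necessity]
Assume that every exact system is hereditarily complete. Then $K_\theta$ has the Young property. By Theorem \ref{charge}, $\mu$ is carried by isolated atoms, and $\int|\xi-\zeta|^{-2}d\mu=\infty$ for each $\zeta\in\sigma(\theta)$. For an atom $\tau$ put
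$$
Q(\tau)=\int_{\xi\ne\tau}\frac{d\mu(\xi)}{|\xi-\tau|^2}.
$$
We shall prove that, for each $\zeta\in\sigma(\theta)$,
\begin{equation}\label{local}
|\tau-\zeta|^2Q(\tau)\lesssim\mu\{\tau\}\quad\text{for all atoms }\tau\text{ near }\zeta .
\end{equation}
By \eqref{sep} with $Z=\{\zeta\}$, the atoms near $\zeta$ then accumulate only at $\zeta$. So $\zeta$ is isolated in $\sigma(\theta)$, the spectrum is finite, and \eqref{lac} follows.

Suppose that \eqref{local} fails along distinct atoms $\tau_k\to\zeta$, with masses $m_k$. We construct an exact system that is not hereditarily complete.

{\it Step 1. A function with large quotients.} We have $m_k\to0$, and $Q(\tau_k)\to\infty$ by Fatou's lemma. Passing to a sparse subsequence, we may assume that for each $k$ the other points of $\Lambda_*=\{\tau_j\}$ contribute at most half of $Q(\tau_k)$.

Let $\cN_*$ be the subspace of functions vanishing on $\Lambda_*$. It consists of the functions $f=Va$ with $a=0$ on $\Lambda_*$. For such $f$,
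$$
\Big\|\frac{f}{z-\tau_k}\Big\|\ge m_k^{1/2}|f'(\tau_k)|=m_k^{-1/2}|\cC a(\tau_k)| .
$$
The functional $a\mapsto\cC a(\tau_k)$ has norm at least $(Q(\tau_k)/2)^{1/2}$ on this subspace. By the Banach--Steinhaus theorem, there is $f_0\in\cN_*$ for which $|\tau_k-\zeta|\,\|f_0/(z-\tau_k)\|$ is unbounded.

{\it Step 2. A function determined by its zeros.} Write $\cN_*=\varphi K_u$ by Hitt's theorem. Apply Lemma \ref{pair} with $w=|f_0/\varphi|^2$ and $D=\{0\}\cup Z(\varphi)$. Put
$$
f=\varphi gB\in\cN_*,\qquad\Lambda_0=\Lambda_*\cup Z(B).
$$
Then $f(0)\ne0$ and $|f|\gtrsim|f_0|$ on $\TT$. Hence
\begin{equation}\label{big}
\sup_k|\tau_k-\zeta|\,\|f/(z-\tau_k)\|=\infty .
\end{equation}

By Lemma \ref{kernel}(a) and the equality $\cK(u,u)=\CC$, every function in $K_\theta$ that vanishes on $\Lambda_0$ is a multiple of $f$. It follows by division that the zeros of $f$ on $\Lambda_0$ are simple. The functions vanishing on $\Lambda_0\setminus\{\tau_k\}$ therefore form the span of $f$ and $f/(z-\tau_k)$.

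{\it Step 3. Two subspaces.} Put
$$
v_k=f\,\frac{z-\zeta}{z-\tau_k}=f+(\tau_k-\zeta)\frac{f}{z-\tau_k}\in K_\theta .
$$
Then $v_k\to f$ pointwise in $\DD$. By \eqref{big}, $\|v_k\|\to\infty$ along a subsequence, and along it $v_k/\|v_k\|\to0$ weakly. As in \cite[Lemma 2.1]{BHK}, we can select an infinite set $\mathcal J$ of these indices so that $f$ and the vectors $v_k/\|v_k\|$, $k\in\mathcal J$, form a Riesz sequence. Put
$$
\cM=\overline{\rm span}\{v_k\}_{k\in\mathcal J},\qquad\Lambda_1=\Lambda_0\setminus\{\tau_k\}_{k\in\mathcal J},\qquad\cN=\{F\in K_\theta:F|_{\Lambda_1}=0\}.
$$
Both subspaces are nearly invariant; for $\cM$ this is Lemma \ref{near}. Also $\cM\subset\cN$ and $f\in\cN\setminus\cM$.

Let $T$ be a multiplier from $\cM$ to $\cN$. It is analytic near $\tau_j$ for $j\in\mathcal J$, because $v_j(\tau_j)\ne0$. So for $k\in\mathcal J$ the function $Tv_k$ vanishes on $\Lambda_0\setminus\{\tau_k\}$. By Step 2, $T=c+c'/(z-\zeta)$. If $c'\ne0$, then $1/(z-\zeta)$ acts boundedly on $\cM$, and
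$$
\Big\|\frac f{z-\tau_k}\Big\|\lesssim\|v_k\|\le\|f\|+|\tau_k-\zeta|\,\Big\|\frac f{z-\tau_k}\Big\|,\qquad k\in\mathcal J .
$$
This would make $\|v_k\|$ bounded. Hence $T$ is constant.

{\it Step 4. The system.} Write $\cN=\varphi_1K_{u_1}$, and apply Theorem \ref{span} to $\cM/\varphi_1\subset K_{u_1}$. We obtain a set $\Lambda_2\subset\DD$, disjoint from $\Lambda_1\cup Z(\varphi_1)$, whose kernels are exact in $K_{u_1}$ and whose biorthogonal system spans $\cM/\varphi_1$.

Then $\Lambda=\Lambda_1\cup\Lambda_2$ is a uniqueness set for $K_\theta$. For each $\lambda\in\Lambda_2$, some nonzero element of $\cM$ vanishes on $\Lambda\setminus\{\lambda\}$. By Section 2.2, $\{k_\lambda\}_{\lambda\in\Lambda}$ is exact, and $g_\lambda\in\cM$ for $\lambda\in\Lambda_2$. The nonzero space $\cN\ominus\cM$ is orthogonal to $\{k_\lambda\}_{\lambda\in\Lambda_1}\cup\{g_\lambda\}_{\lambda\in\Lambda_2}$. This contradiction proves \eqref{local}.
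\end{proof}

\begin{proof}[Proof of Theorem \ref{synth}: sufficiency]
Let $\{k_\lambda\}_{\lambda\in\Lambda}$ be exact, with generating function $G=(z-\lambda_0)g_{\lambda_0}$. Let $f$ be orthogonal to a mixed system, so that
$$
f(\lambda)(g_\lambda,f)=0,\qquad\lambda\in\Lambda .
$$
We must show that $f=0$. The auxiliary function $T$ below is modeled on the one used in \cite{BBB1}.

{\it Step 1. The function $T$.} A direct computation gives $G=(1-\theta)\beta$, where $\beta=c_0+\cC G$ and $c_0$ is a constant. Here $c_0\ne0$, since $G\notin K_\theta$. If $\beta(z_0)=0$ for some $|z_0|>1$, then $G/(z-z_0)=V(G/(\xi-z_0))$ would be an element of $K_\theta$ vanishing on $\Lambda$. So $\beta$ has no such zeros.

Therefore $\rho=\cC f/\beta$ is meromorphic in $\CC\setminus\sigma(\theta)$, equals $f/G$ on $\Omega_\theta$, has only simple poles, all in $\Lambda$, and vanishes at infinity. Put
$$
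T(z)=\int_\TT\frac{f(\xi)-\rho(z)G(\xi)}{\xi-z}\,\overline{f(\xi)}\,d\mu(\xi).
$$
The singularities at atoms outside $\Lambda$ are removable. At $\lambda\in\Lambda$, whether or not it is an atom, there is at most a simple pole, with residue $-f(\lambda)(g_\lambda,f)=0$. So $T$ is analytic off the finite set $\sigma(\theta)$, and $zT(z)\to-\|f\|^2$ as $z\to\infty$. By Liouville's theorem, it suffices to show that each $\zeta\in\sigma(\theta)$ is a removable singularity. We shall use the identity
\begin{equation}\label{ident}
\beta T=\beta\,U-s\,\cC f,\qquad U=\cC(\bar\xi|f|^2),\quad s=\cC(\bar\xi G\bar f).
\end{equation}

{\it Step 2. Geometry near $\zeta$.} Enumerate the atoms in a small neighborhood of $\zeta$ so that $r_n=|t_n-\zeta|$ is nonincreasing. By \eqref{sep}, each annulus $r\le|z-\zeta|\le2r$ contains boundedly many of them. By \eqref{lac},
$$
\sum_{j>n}\mu_j\lesssim\mu_n,\qquad\sum_{j<n}\frac{\mu_j}{r_j^2}\lesssim\frac{\mu_n}{r_n^2}.
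$$
These inequalities imply geometric decay: for some $\kappa<1$,
$$
\mu_j\lesssim\kappa^{j-n}\mu_n\quad(j\ge n),\qquad\mu_j/r_j^2\lesssim\kappa^{n-j}\mu_n/r_n^2\quad(j\le n).
$$
In particular $\mu_n\gtrsim r_n^2$, and
$$
F_n:=\frac{r_n}{\sqrt{\mu_n}}\int_\TT\frac{|f|\,d\mu}{|\xi-\zeta|+r_n}\lesssim\kappa^{n/2}+\sum_j\kappa^{|n-j|/2}|f(t_j)|\sqrt{\mu_j}.
$$
Thus $\{F_n\}\in\ell^2$.

For small $c>0$, let $\Gamma$ be the set of $z\ne\zeta$ near $\zeta$ with $\dist(z,\supp\mu)\ge c|z-\zeta|$. It contains arbitrarily small circles centered at $\zeta$. For large $n$ it also contains the circle $\gamma_n=\{|z-t_n|=2cr_n\}$, which encloses no atom other than $t_n$. For $z\in\Gamma$ and $\xi\in\supp\mu$ we have $|\xi-z|\asymp|\xi-\zeta|+|z-\zeta|$. By dominated convergence,
\begin{equation}\label{small}
\cC a(z)=o(|z-\zeta|^{-1})\quad\text{as }z\to\zeta\text{ in }\Gamma,\qquad a\in L^1(\mu).
\end{equation}

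{\it Step 3. The singularity is not essential.} Suppose that it is, and let $T_\zeta$ be the principal part of $T$ at $\zeta$. By Picard's theorem, $T_\zeta-b$ has infinitely many zeros for some $b$. Let $P$ be a polynomial of degree $4$ with simple zeros among them, and put
$$
T_1=(T_\zeta-b)\,(z-\zeta)^3/P .
$$
This function is analytic off $\zeta$ and vanishes at infinity. By \eqref{ident} and \eqref{small}, $\beta T_1=O(|z-\zeta|)$ on $\Gamma$. Integrating over $\gamma_n$ gives $|G(t_n)T_1(t_n)|\mu_n\lesssim r_n^2$. Since $\mu_n\gtrsim r_n^2$, we get $GT_1\in L^2(\mu)$.

The function $\beta T_1-\cC(GT_1)$ is analytic off $\zeta$, because its dependence on the measure is through difference quotients of $T_1$. It vanishes at infinity and is $o(|z-\zeta|^{-1})$ on $\Gamma$. So it is identically zero. Hence $GT_1=V(GT_1)$ is a nonzero element of $K_\theta$ that vanishes on $\Lambda$, a contradiction.

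{\it Step 4. The singularity is not a pole.} Suppose that it is, so that $|T|\gtrsim1/r_n$ on $\gamma_n$ for large $n$. Put
$$
J(r)=\int_\TT\frac{|G|^2\,d\mu}{|\xi-\zeta|^2+r^2}.
$$
On $\gamma_n$ we have $U=o(1/r_n)$, $|\cC f|\lesssim F_n\sqrt{\mu_n}/r_n$ and $|s|\lesssim J(r_n)^{1/2}$. By \eqref{ident},
\begin{equation}\label{beta}
\max_{\gamma_n}|\beta|\lesssim F_n\sqrt{\mu_nJ(r_n)}.
\end{equation}
The residue of $\beta$ at $t_n$ has modulus $|G(t_n)|\mu_n$. Hence
$$
|G(t_n)|^2\mu_n\le\varepsilon_nr_n^2J(r_n),\qquad\text{where }\varepsilon_n\lesssim F_n^2 .
$$

Choose $N$ large, with $\sum_{n>N}\varepsilon_n\le1/2$. The function $J(r)$ decreases and $r^2J(r)$ increases, so $r_n^2J(r_n)\le(r_n^2+r^2)J(r)$ for all $r>0$. Therefore
$$
J(r)\le C_N+\sum_{n>N}\varepsilon_n\frac{r_n^2J(r_n)}{r_n^2+r^2}\le C_N+\tfrac12J(r).
$$
Thus $J$ is bounded, that is, $a=G/(\xi-\zeta)\in L^2(\mu)$. It follows that $\beta=c_1+(z-\zeta)\,\cC a$ for a constant $c_1$. By \eqref{small}, $\beta\to c_1$ along the circles $\gamma_n$, and \eqref{beta} gives $c_1=0$. So $G/(z-\zeta)=Va$ is an element of $K_\theta$ vanishing on $\Lambda$, again a contradiction.
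\end{proof}

\section{Uniformly minimal systems and a remaining question}

A uniformly minimal system of normalized kernels with no Riesz subsequence is called UMNR in \cite{BHK}. Such systems are shown there to exist near every Ahern--Clark point of the spectrum. The authors ask whether a complete one exists when the spectrum is a single point. This is not always so.

\begin{exe}
Let $\Theta$ have the Clark measure $\sum_{n\in\mathbb Z}\mu_n\delta_n$ with $\mu_n=(1+|n|)^{-3/2}$. The measure is finite, so $\infty$ is an Ahern--Clark point, and it is the only point of the spectrum. Up to a scalar, the kernel at $\lambda\notin\mathbb Z$ corresponds to the vector $(\sqrt{\mu_n}/(n-\bar\lambda))_n\in\ell^2$. The kernels at integers correspond to coordinate vectors.

Let $\Lambda\subset\CC^+\cup\RR$ generate a UMNR system. By uniform minimality, $\Lambda$ has no finite accumulation point. By \cite[Lemma 2.1]{BHK}, no subsequence of the normalized kernels tends weakly to zero. Hence, for all large $\lambda\in\Lambda$,
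$$
1\gtrsim|\lambda|^2\sum_n\frac{\mu_n}{|n-\lambda|^2}\gtrsim\frac{|\lambda|^{1/2}}{1+\ima\lambda}.
$$
So $\ima\lambda\gtrsim|\lambda|^{1/2}$ for large $\lambda\in\Lambda$.

Hyperbolically close points give close normalized vectors, so $\Lambda\cap\CC^+$ is hyperbolically separated. Comparing hyperbolic areas, we get $\#\{\lambda\in\Lambda:|\lambda|\le R\}=O(R^{1/2})$. The canonical product over $\Lambda$ thus has order at most $1/2$.

Multiply it by a nonzero entire function of exponential type less than $\pi$ that is $O(e^{-|x|^{2/3}})$ on $\RR$. The product $F$ lies in the Paley--Wiener space of type $\pi$, and $\sum|F(n)|^2/\mu_n<\infty$. So $F$ has the form \eqref{rep} with $A=\sin\pi z$, and it vanishes on $\Lambda$. Hence no UMNR system is complete in $K_\Theta$.
\end{exe}

\begin{rem}
Theorem \ref{synth} is an explicit answer to Problem 2 for all inner functions. For Problem 1, Theorem \ref{span} is a necessary and sufficient condition in all cases, but we have translated it into a condition on Clark measures only in the situations of Theorems \ref{charge} and \ref{gaps}. In particular, we do not know whether every one-component inner function with infinite spectrum has the Young property.
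\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} A.~B. Aleksandrov, On the $A$-integrability of boundary values of harmonic functions, {\it Mat. Zametki} {\bf 30} (1981), 59--72.

\bibitem{BB} A. Baranov, Yu. Belov, Systems of reproducing kernels and their biorthogonal: completeness or incompleteness?, {\it Int. Math. Res. Not.} (2011), no. 22, 5076--5108.

\bibitem{BBB1} A. Baranov, Yu. Belov, A. Borichev, Hereditary completeness for systems of exponentials and reproducing kernels, {\it Adv. Math.} {\bf 235} (2013), 525--554.

\bibitem{BBB2} A. Baranov, Yu. Belov, A. Borichev, Spectral synthesis in de Branges spaces, {\it Geom. Funct. Anal.} {\bf 25} (2015), 417--452.

\bibitem{BBBY} A. Baranov, Yu. Belov, A. Borichev, D. Yakubovich, Recent developments in spectral synthesis for exponential systems and for non-self-adjoint operators, arXiv:1212.6014.

\bibitem{BHK} A. Baranov, A. Hartmann, K. Kellay, Geometry of reproducing kernels in model spaces near the boundary, arXiv:1509.09077.

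\bibitem{BY} A. Baranov, D. Yakubovich, Completeness and spectral synthesis of nonselfadjoint one-dimensional perturbations of selfadjoint operators, {\it Adv. Math.} {\bf 302} (2016), 740--798.

\bibitem{BM} A. Beurling, P. Malliavin, On the closure of characters and the zeros of entire functions, {\it Acta Math.} {\bf 118} (1967), 79--93.

\bibitem{dB} L. de Branges, {\it Hilbert Spaces of Entire Functions}, Prentice--Hall, 1968.

\bibitem{CMR} J. Cima, A. Matheson, W. Ross, {\it The Cauchy Transform}, Amer. Math. Soc., 2006.

\bibitem{Cr} R.~B. Crofoot, Multipliers between invariant subspaces of the backward shift, {\it Pacific J. Math.} {\bf 166} (1994), 225--246.

\bibitem{Dy} K.~M. Dyakonov, Moduli and arguments of analytic functions from subspaces in $H^p$ that are invariant for the backward shift operator, {\it Siberian Math. J.} {\bf 31} (1990), 926--939.

\bibitem{Fa} K. Fan, Minimax theorems, {\it Proc. Nat. Acad. Sci. USA} {\bf 39} (1953), 42--47.

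\bibitem{Fr} E. Fricain, Compl\'etude des noyaux reproduisants dans les espaces mod\`eles, {\it Ann. Inst. Fourier} {\bf 52} (2002), 661--686.

\bibitem{FHR} E. Fricain, A. Hartmann, W. Ross, Multipliers between model spaces, {\it Studia Math.} {\bf 240} (2018), 177--191.

\bibitem{Hi} D. Hitt, Invariant subspaces of $H^2$ of an annulus, {\it Pacific J. Math.} {\bf 134} (1988), 101--120.

\bibitem{MP} M. Mitkovski, A. Poltoratski, P\'olya sequences, Toeplitz kernels and gap theorems, {\it Adv. Math.} {\bf 224} (2010), 1057--1070.

\bibitem{Po} A. Poltoratski, Toeplitz order, {\it J. Funct. Anal.} {\bf 275} (2018), 660--697.

\bibitem{Sa} D. Sarason, Nearly invariant subspaces of the backward shift, {\it Oper. Theory Adv. Appl.} {\bf 35} (1988), 481--493.

\bibitem{Yo} R.~M. Young, On complete biorthogonal systems, {\it Proc. Amer. Math. Soc.} {\bf 83} (1981), 537--540.

\end{thebibliography}
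\end{document}
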